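\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\ft}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The modified finite-depth-fluid equation]
{A short proof of uniform well-posedness for the modified
finite-depth-fluid equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Wang proved that the equation
\[
\partial_tu-\G_\delta(\partial_x^2u)=\pm u^2u_x
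\]
is globally well-posed in $H^s(\R)$, $s\ge1/2$, for data of small
$L^2$ norm, uniformly in the depth $\delta\gtrsim1$. We give a short
proof of their theorem and of the convergence to the modified
Benjamin-Ono flow as $\delta\to\infty$. The iteration takes place in
a space of functions which are pointwise dominated by free
Schr\"odinger waves. It uses no gauge transformation, maximal
function estimate, Bourgain space or resonance identity.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the real-valued solutions of the modified
finite-depth-fluid (mFDF) equation
\begin{equation}\label{eq:mFDF}
\partial_tu-\G_\delta(\partial_x^2u)=\pm u^2u_x,\qquad
u(0,x)=u_0(x),\qquad (t,x)\in\R^2,
\end{equation}
where $\delta>0$ is the depth and
\[
\G_\delta f=-i\ft^{-1}\Big[\coth(2\pi\delta\xi)
-\frac1{2\pi\delta\xi}\Big]\ft f .
\]
Both signs are treated together. We allow $\delta=\infty$, in which
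case $\G_\delta$ is the Hilbert transform and \eqref{eq:mFDF} is the
modified Benjamin-Ono (mBO) equation.

The quadratic version of \eqref{eq:mFDF} goes back to Joseph
\cite{Jos}. Its well-posedness and its limits in $\delta$ were
studied by energy methods in \cite{ABFS}, and higher powers were
treated in \cite{HW}. For the mBO equation, Kenig and Takaoka
\cite{KT} reached the energy space $H^{1/2}$ with a
frequency-localized gauge transformation. Guo \cite{Guo} removed the
gauge for data of small $L^2$ norm by iterating in spaces of
Ionescu-Kenig type \cite{IK}, and Guo and Wang \cite{GW} carried this
out for \eqref{eq:mFDF}, uniformly in $\delta\gtrsim1$. Later Li
\cite{Li} obtained uniform local well-posedness and the deep-water
limit for large data when $s\ge3/4$. For Schr\"odinger equations with
cubic derivative nonlinearities in $H^{1/2}$, see also Pornnopparath
\cite{Por}, whose argument is based on smoothing, maximal function
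and bilinear estimates.

We shall use the scaling
\begin{equation}\label{eq:scaling}
u_\lambda(t,x)=\lambda^{-1/2}u(t/\lambda^2,x/\lambda),
\end{equation}
which takes solutions of depth $\delta$ to solutions of depth
$\lambda\delta$, and the fact that smooth solutions conserve
\begin{equation}\label{eq:cons}
\int_\R u^2\,dx\qquad\text{and}\qquad
\int_\R\Big(\frac12u\,\G_\delta u_x\pm\frac1{12}u^4\Big)dx .
\end{equation}

The difficulty in \eqref{eq:mFDF} is the derivative in the
$low\times low\to high$ coupling $u_{low}^2\,\partial_xu_{high}$. The
classical remedy, as in \cite{MR}, puts $u_{high}$ in
$L_x^\infty L_t^2$ and $u_{low}$ in $L_x^2L_t^\infty$. The second norm
costs half a derivative on each dyadic block, so the sum over low
frequencies diverges logarithmically in $H^{1/2}$. In \cite{GW} this
is overcome by combining these norms with a weighted $X^{s,b}$
structure. That proof needs a resonance estimate, a four-part
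quadrilinear lemma and six dyadic trilinear estimates.

We avoid the loss altogether. The mass of a free wave $z$ of
frequency $M$ is carried by a family of curves of speed $O(M)$.
Hence, for $G\in L^2_{t,x}$, the product $zG$ is a superposition of
point sources moving along these curves, and their total strength is
bounded by $L^2$ norms, with no power of $M$. At a frequency $N\gg M$
all radiation moves to the left much faster than the sources do. So
each source produces a free wave on its left and nothing on its
right, up to a small local error. The cut along the curve is
invisible to a norm which only sees the modulus of a function. In
such a norm we obtain one linear estimate, Proposition
\ref{retarded}, and the trilinear estimate follows from it and
H\"older's inequality.

The result is Theorem 1.1 of \cite{GW}. The space $F^s(T)$ of that
paper is recalled in Section \ref{sec:F}.

\begin{theorem}\label{main}
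Given $c_0>0$, there are $\varepsilon=\varepsilon(c_0)>0$ and, for
each $A>0$, a time $T=T(A,c_0)\in(0,1]$ with the following property.
Let $c_0\le\delta\le\infty$ and $s\ge1/2$, and consider real data
$u_0\in H^s$ with $\norm{u_0}_{L^2}\le\varepsilon$ and
$\norm{u_0}_{H^{1/2}}\le A$.

(a) Existence. Eq. \eqref{eq:mFDF} has a solution
$u\in F^s(T)\subset C([-T,T];H^s)$.

(b) Uniqueness. If $u_0\in H^\infty$, then $u$ is the only solution
in $C([-T,T];H^\infty)$. The map $u_0\mapsto u$ is the only
continuous extension of this map on smooth data.

(c) Lipschitz continuity. For every $R>0$, the map $u_0\mapsto u$ is
Lipschitz from the data with $\norm{u_0}_{H^s}\le R$ into
$C([-T,T];H^s)$, with a constant independent of $\delta$.

(d) Persistence of regularity. If $u_0\in H^{s_1}$ with $s_1>s$, then
$u\in C([-T,T];H^{s_1})$, with a bound independent of $\delta$.
\end{theorem}

\begin{corollary}\label{global}
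After decreasing $\varepsilon$, these solutions are global. The
bounds and the Lipschitz continuity in (c) and (d) hold on every
bounded time interval, uniformly in $\delta\in[c_0,\infty]$.
\end{corollary}

The limit theorem of \cite{GW} is recovered as well.

\begin{theorem}\label{limit}
Let $s\ge1/2$, $u_0\in H^s$ and $\norm{u_0}_{L^2}\le\varepsilon$, and
let $u^\delta$ be the solution of depth $\delta$. For every $T>0$,
$u^\delta\to u^\infty$ in $C([0,T];H^s)$ as $\delta\to\infty$.
\end{theorem}

\begin{remark}
Several ingredients have a history. Hern\'andez \cite{Her} decomposed
the mass of a frequency-localized Schr\"odinger wave into Lipschitz
tubes and deduced the bilinear Strichartz estimate for free
solutions. Lemma \ref{curves} is an exact one-dimensional form of
that idea, and its curves are trajectories in the sense of Bohm
\cite{Bohm}. Density-flux identities also underlie the bilinear
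estimates of \cite{PV,IT}. Smoothing estimates along a curve appear
in Tao \cite{Tao}. For a source at rest, the exchange of the time
cutoff in Duhamel's formula for a spatial cutoff is found in
\cite{IK,BIKT} and is used in \cite{Por}. The view of the
finite-depth dispersion as a perturbation of the Benjamin-Ono
dispersion with a drift is taken from \cite{IS,CLOP}. What we add is
the use of moving sources together with the norm \eqref{eq:WN}, which
closes the iteration without loss.
\end{remark}

\begin{remark}
No lemma of \cite{GW} is used. The only dispersive estimate that we
quote is Strichartz's inequality \cite{Str},
\begin{equation}\label{eq:str}
\norm{e^{it\partial_x^2}\phi}_{L^6(\R^2)}\les\norm{\phi}_{L^2(\R)} .
\end{equation}
The failure of $C^3$ dependence for $s<1/2$, a separate theorem of
\cite{GW}, is not discussed here.
\end{remark}

Sections \ref{sec:not} and \ref{sec:W} introduce the spaces. The
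linear estimate is proved in Section \ref{sec:ret}, the trilinear
estimate in Section \ref{sec:tri}, and well-posedness in Section
\ref{sec:proof}. Section \ref{sec:F} checks afterwards that the
solution belongs to $F^s(T)$; nothing else depends on it. Theorem
\ref{limit} is proved in Section \ref{sec:limit}.

\section{Notation and Definitions}\label{sec:not}

Implicit constants may depend on $c_0$, but not on $\delta$ or $T$.
We write $J=[-T,T]$ with $0<T\le1$, $D=-i\partial_x$ and
$\widehat\phi(\xi)=\int e^{-ix\xi}\phi(x)\,dx$, and similarly for
functions of $(t,x)$. Space-time norms are taken on $J\times\R$, and
forcing terms are extended by zero outside $J$.

The letters $L,M,N$ denote numbers in $\{1,2,4,\dots\}$. Fix an even
smooth $\eta:\R\to[0,1]$ which equals $1$ on $[-5/4,5/4]$ and is
supported in $[-8/5,8/5]$. Put $\chi_1=\eta$, $I_1=[-2,2]$, and for
$N\ge2$
\[
\chi_N(\xi)=\eta(\xi/N)-\eta(2\xi/N),\qquad
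I_N=\{N/2\le|\xi|\le2N\}.
\]
Let $P_N=\chi_N(D)$.

Set $a=1/(2\pi\delta)$, so that $0\le a\les1$. The linear group is
$U(t)=e^{it\omega(D)}$, where
\begin{equation}\label{eq:omega}
\omega(\xi)=\omega_\delta(\xi)=\xi|\xi|-a\xi+r(\xi),\qquad
r(\xi)=\frac{2\xi|\xi|}{e^{2|\xi|/a}-1},
\end{equation}
and $r=0$ if $a=0$. Note that $0\le r(\xi)/\xi\le a$. For $\xi>0$ and
$a>0$ we have $r(\xi)=a^2r_1(\xi/a)$, where
$r_1(\xi)=2\xi^2/(e^{2\xi}-1)$ is smooth on $[0,\infty)$ and decays
exponentially with all its derivatives. Thus
$|r^{(j)}(\xi)|\les_j|\xi|^{-j}$ for $j\ge0$. We can therefore fix a
large dyadic $C_0=C_0(c_0)\ge64+4a$ such that
\begin{equation}\label{eq:symbol}
\tfrac32|\xi|\le\omega'(\xi)\le3|\xi|,\qquad
|\omega^{(j)}(\xi)|\les_j|\xi|^{2-j}\quad(j\ge2),\qquad
\text{if }|\xi|\ge C_0/3 .
\end{equation}
From now on $M\ll N$ means $C_0M\le N$. It implies $N\ge C_0$ and
$8M+a\le N/4$. With
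\[
\D F(t)=\int_0^tU(t-t')\partial_xF(t')\,dt',
\]
Eq. \eqref{eq:mFDF} reads
\begin{equation}\label{eq:duhamel}
u=U(t)u_0\pm\tfrac13\D(u^3).
\end{equation}

Let $S(t)=e^{it(D^2-aD)}$; this is a Schr\"odinger group followed by
a translation. An \emph{$N$-wave} is a function $z=S(t)\phi$, where
$\phi\in L^2$ and $\widehat\phi$ is supported in
$I_N\cap[0,\infty)$. We write $\norm z=\norm\phi_{L^2}$. By
Bernstein's inequality, $|z|\les N^{1/2}\norm z$. For a measurable
function $w$ on $J\times\R$ define
\begin{equation}\label{eq:WN}
\norm w_{W_N}=\inf\Big\{\sum_{j=1}^\infty\norm{z_j}:\
z_j\text{ are $N$-waves and }|w|\le\sum_{j=1}^\infty|z_j|
\text{ on }J\times\R\Big\}.
\end{equation}
This norm is monotone in $|w|$ and countably subadditive. The
solution space $W^s(T)$ consists of the $u\in C(J;H^{-1})$ with
\[
\norm u_{W^s}^2=\sum_NN^{2s}\norm{P_Nu}_{W_N}^2<\infty .
\]

\section{Properties of the spaces $W_N$}\label{sec:W}

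\begin{lemma}\label{superpose}
(a) If $(z_\alpha)$ is a measurable family of $N$-waves, then
\[
\Big\|\int|z_\alpha|\,d\alpha\Big\|_{W_N}
\le\int\norm{z_\alpha}\,d\alpha .
\]
In particular, convolution in $x$ with $\varphi\in L^1$ has norm at
most $\norm\varphi_{L^1}$ on $W_N$.

(b) If $(\phi_\alpha)$ is a measurable family in $L^2$ with
$\widehat{\phi_\alpha}$ supported in $I_N$, then
\[
\Big\|\int|U(t)\phi_\alpha|\,d\alpha\Big\|_{W_N}
\les\int\norm{\phi_\alpha}_{L^2}\,d\alpha .
\]
\end{lemma}

\begin{proof}
Approximate the family by simple functions and telescope. This gives
$z_\alpha=\sum_j1_{E_j}(\alpha)z_j$ for almost every $\alpha$, with
$\sum_j|E_j|\norm{z_j}$ arbitrarily close to
$\int\norm{z_\alpha}d\alpha$. The series converges pointwise by
Bernstein's inequality, so $\int|z_\alpha|d\alpha\le\sum_j|E_j||z_j|$.
Since translates of $N$-waves are $N$-waves, (a) follows.

For (b), split $\phi=\phi^++\phi^-$ into positive and negative
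frequencies. As $\omega$ is odd, $U(t)$ commutes with complex
conjugation. Expanding $e^{itr(D)}$ we get, for $|t|\le1$,
\[
|U(t)\phi|\le\sum_{n\ge0}\frac1{n!}
\Big(|S(t)r(D)^n\phi^+|+|S(t)r(D)^n\overline{\phi^-}|\Big).
\]
Since $r$ is bounded, (b) follows from (a).
\end{proof}

\begin{lemma}\label{embed}
We have
$\sup_{t\in J}\norm{w(t)}_{L^2}+\norm w_{L^4}+\norm w_{L^6}
\les\norm w_{W_N}$, and
\begin{equation}\label{eq:bilinear}
\norm{vw}_{L^2}\les N^{-1/2}\norm v_{W_M}\norm w_{W_N}\qquad
\text{if }M\le N/8 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:WN} it is enough to consider waves, and after a
translation at each time we may take $a=0$. The first bound follows
from unitarity, \eqref{eq:str} and interpolation. The second is the
usual bilinear estimate: on the product of the two Fourier supports
the map $(\xi,\xi')\mapsto(\xi^2+\xi'^2,\xi+\xi')$ is injective, with
Jacobian $2|\xi-\xi'|\ge N/2$, and one applies Plancherel's theorem.
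\end{proof}

It follows that $W^s(T)\subset C(J;H^s)$ continuously. By countable
subadditivity, absolutely convergent series converge in $W^s(T)$, so
it is a Banach space.

\section{A Retarded Estimate}\label{sec:ret}

We first write a product with a low-frequency wave as a superposition
of slowly moving point sources.

\begin{lemma}\label{curves}
Let $z\ne0$ be an $M$-wave and let $|F|\le|z||G|$ with $G\in L^2$.
There are curves $\gamma_\alpha:J\to\R$ and functions
$g_\alpha\in L^2(J)$, depending measurably on
$\alpha\in(0,\alpha_0)$, such that
\begin{equation}\label{eq:strength}
|\gamma_\alpha'|\le8M+a,\qquad
\int_0^{\alpha_0}\norm{g_\alpha}_{L^2}\,d\alpha
\le2\norm z\norm G_{L^2},
\end{equation}
and, for every bounded measurable $f$,
\begin{equation}\label{eq:sources}
\int_J\int_\R fF\,dx\,dt
=\int_0^{\alpha_0}\int_Jf(t,\gamma_\alpha(t))\,g_\alpha(t)\,dt\,d\alpha .
\end{equation}
The same identity holds with $|F|$ and $|g_\alpha|$ in place of $F$
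and $g_\alpha$.
\end{lemma}

\begin{proof}
The functions $z_n=(4M)^{-n}\partial_x^nz$ are $M$-waves with
$\norm{z_n}\le2^{-n}\norm z$. Put
\[
\rho=\sum_{n\ge0}|z_n|^2,\qquad
j=2\sum_{n\ge0}\operatorname{Im}(\overline{z_n}\,\partial_xz_n)-a\rho .
\]
Both series converge uniformly with all their derivatives. From
$\partial_tz_n=-i\partial_x^2z_n-a\partial_xz_n$ and
$\partial_xz_n=4Mz_{n+1}$ we get
\[
\partial_t\rho=\partial_xj,\qquad |j|\le(8M+a)\rho .
\]
Moreover $\rho>0$ everywhere, since $z(t,\cdot)$ is a nonzero entire
function. The mass $\alpha_0=\int\rho\,dx$ is independent of $t$ and
is at most $\frac43\norm z^2$.

The function $\mu(t,x)=\int_{-\infty}^x\rho(t,y)\,dy$ satisfies
$\mu_x=\rho$ and $\mu_t=j$. Define $\gamma_\alpha$ by
$\mu(t,\gamma_\alpha(t))=\alpha$. Then $\gamma_\alpha'=-j/\rho$, which
gives the bound on the speed. Set
$g_\alpha(t)=(F/\rho)(t,\gamma_\alpha(t))$. Then \eqref{eq:sources} is
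the change of variables $\alpha=\mu(t,x)$. Finally $|z|^2\le\rho$, so
\[
\int_0^{\alpha_0}\norm{g_\alpha}_{L^2}^2\,d\alpha
=\int_J\int_\R\frac{|F|^2}\rho\,dx\,dt\le\norm G_{L^2}^2,
\]
and \eqref{eq:strength} follows from the Cauchy-Schwarz inequality.
\end{proof}

The next lemma says that waves of frequency $N$ move quickly to the
left.

\begin{lemma}\label{kernel}
Let $N\ge C_0$, let $p$ be a fixed smooth function supported in
$\{1/3\le|\xi|\le3\}$, and let
$K(t,x)=\frac1{2\pi}\int e^{i(x\xi+t\omega(\xi))}p(\xi/N)\,d\xi$. Then
\begin{equation}\label{eq:kernel}
|K(t,x)|\les N\jb{N^2t}^{-2}\jb{Nx}^{-2}\qquad
\text{if }tx\ge-Nt^2/4 .
\end{equation}
If $\gamma$ is a curve on any interval with $|\gamma'|\le N/4$, and
$g\in L^1\cap L^2$ on that interval, then
\begin{equation}\label{eq:trace}
\Big\|\int e^{-i(\xi\gamma(t)+t\omega(\xi))}g(t)\,dt\Big\|_{L^2_\xi(I_N)}
\les N^{-1/2}\norm g_{L^2}.
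\end{equation}
\end{lemma}

\begin{proof}
On the support of $p(\xi/N)$ we have $\omega'\ge N/2$. So
$|x+t\omega'(\xi)|\gtrsim|x|+N|t|$ in the region of
\eqref{eq:kernel}. In the variable $\xi/N$ the phase then has first
derivative $\gtrsim N|x|+N^2|t|$ in absolute value, and higher
derivatives $O(N^2|t|)$ by \eqref{eq:symbol}. Four integrations by
parts give \eqref{eq:kernel}.

Now take $p\ge0$ with $p=1$ on $\{1/2\le|\xi|\le2\}$. The square of
the left side of \eqref{eq:trace} is at most
\[
2\pi\iint|K(t-t',\gamma(t)-\gamma(t'))|\,|g(t)|\,|g(t')|\,dt\,dt' .
\]
By \eqref{eq:kernel} the kernel is $O(N\jb{N^2(t-t')}^{-2})$, and
Young's inequality gives the bound $CN^{-1}\norm g_{L^2}^2$.
\end{proof}

\begin{proposition}\label{retarded}
For all $N$,
\begin{equation}\label{eq:crude}
\norm{P_N\D F}_{W_N}\les N\norm F_{L^2}.
\end{equation}
If $M\ll N$, then
\begin{equation}\label{eq:key}
\norm{P_N\D(wG)}_{W_N}\les N^{1/2}\norm w_{W_M}\norm G_{L^2}.
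\end{equation}
\end{proposition}

\begin{proof}
Since $|P_N\D F|\le\int_J|U(t)U(-t')\partial_xP_NF(t')|\,dt'$,
\eqref{eq:crude} follows from Lemma \ref{superpose} (b).

If $|w|\le\sum_j|z_j|$ with $\sum_j\norm{z_j}<\infty$, then
$wG=\sum_jF_j$, where $F_j=wG|z_j|/\sum_i|z_i|$ satisfies
$|F_j|\le|z_j||G|$. The series converges in $L^2$. So for
\eqref{eq:key} it suffices to consider $F$ with
\begin{equation}\label{eq:atom}
|F|\le|z||G|,\qquad z\text{ an $M$-wave},\qquad
\norm z=\norm G_{L^2}=1 .
\end{equation}
In particular $\norm F_{L^2}\les M^{1/2}$. Apply Lemma \ref{curves};
the curves have speed at most $N/4$. Let $K$ be the kernel of Lemma
\ref{kernel} for which $Np(\xi/N)=i\xi\chi_N(\xi)$. By
\eqref{eq:sources},
\[
N^{-1}P_N\D F(t,x)=\int_0^{\alpha_0}\!\!\int_J
(1_{t'<t}-1_{t'<0})\,K(t-t',x-\gamma_\alpha(t'))\,
g_\alpha(t')\,dt'\,d\alpha .
\]

We replace $1_{t'<t}$ by $1_{x<\gamma_\alpha(t)}$, which does not
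depend on $t'$. After this replacement the inner integral is
\[
1_{x<\gamma_\alpha(t)}\,U(t)\phi_\alpha-U(t)\phi_\alpha^-,\qquad
\widehat{\phi_\alpha}(\xi)=p(\xi/N)\int_J
e^{-i(\xi\gamma_\alpha(t')+t'\omega(\xi))}g_\alpha(t')\,dt',
\]
where $\phi_\alpha^-$ is defined in the same way with
$1_{t'<0}\,g_\alpha$. By Lemma \ref{superpose} (b), \eqref{eq:trace}
and \eqref{eq:strength}, the integral in $\alpha$ of this expression
has $W_N$ norm $O(N^{-1/2})$, as required.

The two cutoffs differ only if $t'<t$ and $x\ge\gamma_\alpha(t)$, or
if $t'\ge t$ and $x<\gamma_\alpha(t)$. In both cases
\[
(t-t')(x-\gamma_\alpha(t'))
\ge(t-t')(\gamma_\alpha(t)-\gamma_\alpha(t'))\ge-N(t-t')^2/4,
\]
so \eqref{eq:kernel} applies. Choose $q\in L^1(\R)$ with
$q\gtrsim\jb\cdot^{-2}$ and $\widehat q$ supported in $[-1/2,1/2]$,
for instance $q=\jb\cdot^{-2}*|\varphi|^2$ with
$0\ne\widehat\varphi\in C_c^\infty(-1/4,1/4)$. By \eqref{eq:sources}
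for $|F|$, the error made in the replacement is $O(|E|)$, where
\[
E=e^{iNx}\,(k*|F|),\qquad k(t,x)=Nq(N^2t)q(Nx).
\]
We have $\norm E_{L^2(\R^2)}\les N^{-2}\norm F_{L^2}\les N^{-3/2}$,
and $\widehat E$ is supported where $\xi\in I_N$ and $|\tau|\le N^2$.
Fourier inversion gives
\[
E=\frac1{2\pi}\int_{|\sigma|\le CN^2}e^{it\sigma}U(t)\psi_\sigma\,d\sigma,
\qquad \widehat{\psi_\sigma}(\xi)=\widehat E(\sigma+\omega(\xi),\xi).
\]
By Lemma \ref{superpose} (b) and the Cauchy-Schwarz inequality in
$\sigma$, $\norm E_{W_N}\les N\norm E_{L^2(\R^2)}\les N^{-1/2}$. This
proves \eqref{eq:key}.
\end{proof}

\section{Trilinear Estimate}\label{sec:tri}

For a given output frequency $N$, put $b_N(M)=1$ if $M\ll N$ and
$b_N(M)=N^{1/2}$ otherwise. Then, uniformly in $N$,
\begin{equation}\label{eq:bsum}
\sum_Mb_N(M)M^{-1/2}\les1 .
\end{equation}

\begin{proposition}\label{dyadic}
If $N_1\le N_2\le N_3$ and $N\le8N_3$, then
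\[
\norm{P_N\D(w_1w_2w_3)}_{W_N}
\les b_N(N_1)b_N(N_2)\prod_{i=1}^3\norm{w_i}_{W_{N_i}} .
\]
\end{proposition}

\begin{proof}
If $N_1\ll N$ fails, use \eqref{eq:crude} and put the three factors
in $L^6$. If $N_1\ll N$, use \eqref{eq:key} with $w=w_1$ and
$G=w_2w_3$. Bound $\norm G_{L^2}$ by \eqref{eq:bilinear} if
$N_2\ll N$, and by $\norm{w_2}_{L^4}\norm{w_3}_{L^4}$ otherwise.
\end{proof}

We want the smallness condition to be independent of $s$, so we sum
in an equivalent norm with factorial weights, a device familiar from
analytic regularity. Write $s=\frac12+n+\theta$ with $n\ge0$ an
integer and $0\le\theta<1$. For $0<\kappa\le1$ let
$m_N=1+\kappa N^\theta$ and
\[
\norm u_m^2=\sum_NNm_N^2\norm{P_Nu}_{W_N}^2,\qquad
\tn u=\sum_{j=0}^n\frac{\kappa^j}{j!}\norm{\partial_x^ju}_m .
\]
By Lemma \ref{superpose} (a), $\tn\cdot$ is equivalent to
$\norm\cdot_{W^s}$, with constants depending on $s$ and $\kappa$.

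\begin{proposition}\label{trilinear}
There is a constant $C_1=C_1(c_0)$, independent of $s$ and $\kappa$,
such that
\[
\tn{U(t)\phi}\le C_1\big(\norm\phi_{H^{1/2}}+\kappa\norm\phi_{H^s}\big),
\qquad
\tn{\D(u_1u_2u_3)}\le C_1\tn{u_1}\,\tn{u_2}\,\tn{u_3}.
\]
\end{proposition}

\begin{proof}
Lemma \ref{superpose} (b) gives
$\norm{U(t)\phi}_m\les\norm\phi_{H^{1/2}}
+\kappa\norm\phi_{H^{1/2+\theta}}$. Applying this to
$\partial_x^j\phi$ and summing proves the first bound.

By Leibniz's rule, it suffices to prove the second bound for the norm
$\norm\cdot_m$. Expand $u_i=\sum_{N_i}P_{N_i}u_i$, which converges
absolutely in $C(J;L^6)$. By symmetry we need only the terms with
$N_1\le N_2\le N_3$. They contribute to the frequency $N$ only if
$N\le8N_3$, and then $m_N\le8m_{N_3}$. For $i=1,2$ use
$\norm{P_{N_i}u_i}_{W_{N_i}}\le N_i^{-1/2}\norm{u_i}_m$. By
Proposition \ref{dyadic} and \eqref{eq:bsum}, the contribution of
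these terms to $N^{1/2}m_N\norm{P_N\D(u_1u_2u_3)}_{W_N}$ is
\[
\les\norm{u_1}_m\norm{u_2}_m\sum_{N_3\ge N/8}
\Big(\frac N{N_3}\Big)^{1/2}
N_3^{1/2}m_{N_3}\norm{P_{N_3}u_3}_{W_{N_3}} .
\]
Take the $\ell^2$ norm in $N$ and use Young's inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Choose $\varepsilon>0$ with $96C_1^3\varepsilon^2\le1$. Suppose first
that $\norm{u_0}_{H^{1/2}}\le2\varepsilon$ and
$\norm{u_0}_{H^s}\le R$. Take $T=1$ and
$\kappa=\min(1,\varepsilon/R)$. By Proposition \ref{trilinear}, the
right side of \eqref{eq:duhamel} maps the ball
\[
\{u\in W^s(1):\ u\text{ real},\ \tn u\le4C_1\varepsilon\}
\]
into itself, and is a contraction with constant $1/2$. Its fixed
point solves \eqref{eq:mFDF}. It is the limit of the Picard iterates,
so it does not depend on $s$ or $\kappa$. The solutions $u,v$ with
two such data satisfy $\tn{u-v}\le2\tn{U(t)(u_0-v_0)}$, and hence
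\begin{equation}\label{eq:lip}
\norm{u-v}_{W^s}\le C(s,R,c_0)\norm{u_0-v_0}_{H^s}.
\end{equation}

For data as in the theorem, choose a dyadic $\lambda\ge1$ with
$\lambda^{-1/2}A\le\varepsilon$. The scaling \eqref{eq:scaling} gives
data with $H^{1/2}$ norm at most $2\varepsilon$ and no larger $H^s$
norm, and a depth $\lambda\delta\ge c_0$. We obtain a solution
$u\in C([-T,T];H^s)$ with $T=\lambda^{-2}$. Part (c) follows from
\eqref{eq:lip}. So does part (d), on taking $v_0=0$ and replacing $s$
by $s_1$, because $\varepsilon$ and $\lambda$ do not depend on $s$.

We also have $u\in W^s(T)$, with a bound independent of $\delta$.
Indeed, for $N\ge2\lambda$ the scaling takes $P_N$ to $P_{N/\lambda}$
and $N$-waves to $(N/\lambda)$-waves of the same norm. For
$N\le\lambda$ use \eqref{eq:duhamel}, \eqref{eq:crude} and
$H^{1/2}\subset L^6$. Proposition \ref{membership} below then gives
$u\in F^s(T)$, which is (a).

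For (b), let $u,v\in C(J;H^\infty)$ be solutions of depths $\delta$
and $\delta'$, and put $w=u-v$ and $Q=u^2+uv+v^2$. The difference of
the nonlinear terms is $\pm\frac13\partial_x(Qw)$, so an integration
by parts gives
\begin{equation}\label{eq:energy}
\Big|\frac d{dt}\norm w_{L^2}^2\Big|
\le\norm{Q_x}_{L^\infty}\norm w_{L^2}^2
+2\norm{(\omega_\delta-\omega_{\delta'})(D)v}_{L^2}\norm w_{L^2}.
\end{equation}
For $\delta=\delta'$, Gronwall's inequality shows that smooth
solutions are unique; they exist by (d). The smooth data
$\eta(D/N)u_0$ converge to $u_0$ in $H^s$ and have no larger norms.
Together with (c), this proves (b). \qed

\begin{proof}[Proof of Corollary \ref{global}]
By (b) and (c), the quantities \eqref{eq:cons} are conserved for all
our solutions. The symbol of $\G_\delta\partial_x$ is
$\omega(\xi)/\xi\in[\,|\xi|-a,|\xi|\,]$, and
$\norm u_{L^4}^4\les\norm u_{L^2}^2\norm u_{\dot H^{1/2}}^2$. For
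small $\varepsilon$ it follows that
$\norm{u(t)}_{H^{1/2}}\les\norm{u_0}_{H^{1/2}}$, while
$\norm{u(t)}_{L^2}\le\varepsilon$. Hence Theorem \ref{main} can be
iterated with a fixed time step.
\end{proof}

\section{Membership in $F^s(T)$}\label{sec:F}

We recall the spaces of \cite{GW}. Put $\sigma=\tau-\omega(\xi)$ and
$N=2^k$. For $f\in L^2(\R^2)$ supported in $\{\xi\in I_N\}$ let
\begin{align*}
\norm f_{X_k}&=\sum_LL^{1/2}\big(1+(L/N^2)^{2/5}\big)
\norm{\chi_L(\sigma)f}_{L^2},\\
\norm f_{Y_k}&=N^{-1/2}\norm{\ft^{-1}[(\sigma+i)f]}_{L^1_xL^2_t},
\end{align*}
where elements of $Y_k$ must also be supported in
$\{|\sigma|\le N\}$, and the norms are taken on $\R^2$. Let
$Z_k=X_k+Y_k$ for $k\ge k_0$ and $Z_k=X_k$ for $k<k_0$. Here $k_0$ is
a fixed large integer depending on $c_0$, and we may take
$C_0=2^{k_0}$. Finally
\[
\norm u_{F^s}^2=\sum_kN^{2s}\norm{\chi_N(\xi)\widehat u}_{Z_k}^2,
\]
and $F^s(T)$ is the space of restrictions to $J$.

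The operator
\[
\mathcal Rf(t)=-\int_t^\infty e^{t-t'}U(t-t')f(t')\,dt'
\]
inverts $\partial_t-i\omega(D)-1$ and has symbol $-i(\sigma+i)^{-1}$.
Both $\ft^{-1}X_k$ and $\ft^{-1}Y_k$ embed in $C_b(\R;L^2)$,
uniformly in $k$. For $X_k$ this is the Cauchy-Schwarz inequality in
$\tau$. For $Y_k$ it follows from the formula for $\mathcal R$ and
\eqref{eq:trace} with constant curves. Thus
$F^s(T)\subset C(J;H^s)$.

Write
$[F]_N=\norm{(\sigma+i)^{-1}\xi\chi_N(\xi)\widehat F}_{Z_k}$. The next
lemma is the analogue of Proposition \ref{retarded}.

\begin{lemma}\label{Fkey}
For all $N$ we have
$\norm{(\sigma+i)^{-1}\chi_N\widehat F}_{Z_k}\les\norm{P_NF}_{L^2}$,
and hence $[F]_N\les N\norm F_{L^2}$. If $M\ll N$, then
\[
[wG]_N\les N^{1/2}\log(2M)\norm w_{W_M}\norm G_{L^2}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $\sum_LL^{-1/2}L^{2/5}<\infty$. For the
last one we may again assume \eqref{eq:atom}. By Lemma \ref{curves},
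\begin{equation}\label{eq:Fhat}
\widehat F(\tau,\xi)=\int_0^{\alpha_0}\!\!\int_J
e^{-i(\xi\gamma_\alpha(t)+t\tau)}g_\alpha(t)\,dt\,d\alpha .
\end{equation}
The function $\omega$ is injective on $I_N$. Put
$h(\tau,\xi)=\eta(16M(\xi-\zeta))$ if $\tau=\omega(\zeta)$ with
$\zeta\in I_N$, and $h=0$ for the other values of $\tau$. By
\eqref{eq:symbol}, $h$ is supported in $\{|\sigma|\le N\}$, and $h=1$
where $\chi_N(\xi)\ne0$ and $|\sigma|\le N/(32M)$. We put the part
$h\widehat F$ in $Y_k$ and the part $(1-h)\widehat F$ in $X_k$.

Let $\varphi(y)=\int e^{iy\xi}\eta(16M\xi)\,d\xi$, so that
$|\varphi(y)|\les M^{-1}\jb{y/M}^{-2}$. For $\tau=\omega(\zeta)$,
\eqref{eq:Fhat} gives
\[
\int e^{ix\xi}h\widehat F\,d\xi
=e^{ix\zeta}\int_0^{\alpha_0}\!\!\int_J
e^{-i(\zeta\gamma_\alpha(t)+t\omega(\zeta))}
\varphi(x-\gamma_\alpha(t))\,g_\alpha(t)\,dt\,d\alpha .
\]
We have $d\tau\les N\,d\zeta$ and
$|\gamma_\alpha(t)-\gamma_\alpha(0)|\les M$. By \eqref{eq:trace}, the
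$L^2_\tau$ norm of this function is
\[
\les\int_0^{\alpha_0}M^{-1}\jb{(x-\gamma_\alpha(0))/M}^{-2}
\norm{g_\alpha}_{L^2}\,d\alpha .
\]
Integrating in $x$ gives
$\norm{\ft^{-1}(h\widehat F)}_{L^1_xL^2_t}\les1$. The kernel of
$\partial_xP_N$ has $L^1$ norm $O(N)$, so the first part contributes
$O(N^{1/2})$.

For fixed $\sigma$, apply \eqref{eq:trace} to
$e^{-it\sigma}g_\alpha$ in \eqref{eq:Fhat}. This gives
$\norm{\widehat F(\sigma+\omega(\xi),\xi)}_{L^2_\xi(I_N)}\les N^{-1/2}$.
Since also $\norm F_{L^2}\les M^{1/2}$, we get
\[
\norm{\chi_L(\sigma)\chi_N(\xi)\widehat F}_{L^2}\les\min(L/N,M)^{1/2}.
\]
Therefore the second part contributes at most a constant times
\[
N\sum_{L\ge N/(64M)}L^{-1/2}\big(1+(L/N^2)^{2/5}\big)\min(L/N,M)^{1/2}
\les N^{1/2}\log(2M).
\]
In the last step, the $O(\log2M)$ terms with $L\le NM$ are each
$O(N^{-1/2})$, and the others decrease geometrically.
\end{proof}

\begin{proposition}\label{membership}
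If $s\ge1/2$ and $u\in W^s(T)$ solves \eqref{eq:mFDF}, then
\[
\norm u_{F^s(T)}\les_s\norm u_{W^s}+\norm u_{W^s}^3 .
\]
\end{proposition}

\begin{proof}
With Lemma \ref{Fkey} in place of Proposition \ref{retarded}, the
proof of Proposition \ref{dyadic} gives the same bound for
$[w_1w_2w_3]_N$, except that now $b_N(M)=\log(2M)$ for $M\ll N$.
Since \eqref{eq:bsum} still holds,
\[
N^s[u^3]_N\les\norm u_{W^{1/2}}^2\sum_{N_3\ge N/8}
(N/N_3)^s\,N_3^s\norm{P_{N_3}u}_{W_{N_3}} .
\]
By Young's inequality and the first bound of Lemma \ref{Fkey}, the
function
\[
v=\mathcal R\big[1_J\big(\pm\tfrac13\partial_x(u^3)-u\big)\big]
\]
satisfies $\norm v_{F^s}\les_s\norm u_{W^s}+\norm u_{W^s}^3$. On $J$
we have $(\partial_t-i\omega(D)-1)(u-v)=0$, and $v(T)=0$. So
\[
v+\eta(t)e^{t-T}U(t-T)u(T)
\]
is an extension of $u$. The Fourier transform of its second term is
$e^{-T-iT\omega(\xi)}\widehat{u(T)}(\xi)$ times a fixed Schwartz
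function of $\sigma$. Measuring it in $X_k$, we see that its $F^s$
norm is $\les_s\norm{u(T)}_{H^s}$.
\end{proof}

\section{Limit Behavior}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{limit}]
Suppose first that $u_0\in H^\infty$. By Corollary \ref{global}, the
solutions $u^\delta$, $c_0\le\delta\le\infty$, are uniformly bounded
in $C([0,T];H^{s+2})$. By \eqref{eq:omega},
$|\omega_\delta(\xi)-\omega_\infty(\xi)|\le|\xi|/(2\pi\delta)$. Hence
\eqref{eq:energy} and Gronwall's inequality give
\[
\norm{u^\delta-u^\infty}_{C([0,T];L^2)}\le C(u_0,T,c_0)/\delta,
\]
and interpolation gives convergence in $C([0,T];H^s)$.

For general $u_0$, approximate it by $\eta(D/N)u_0$. By the Lipschitz
bound of Corollary \ref{global}, the corresponding solutions converge
to $u^\delta$ in $C([0,T];H^s)$ as $N\to\infty$, uniformly in
$\delta\in[c_0,\infty]$. The theorem follows.
\end{proof}

Being a limit of smooth solutions, $u^\infty$ is the solution of the
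mBO equation constructed in \cite{KT,Guo}.

\end{document}
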